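\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\Fk}{\mathcal{F}_\kappa}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Local minimizers of the Griffith energy]
{Elastic equilibria as local minimizers\\ of the Griffith energy in nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
\begin{minipage}{12cm}
\small
\noindent{\bf Abstract.} We determine when a stable equilibrium of a hyperelastic body remains a local minimizer once arbitrary cracks are allowed, in every dimension and without convexity. The strength of the singularities of the equilibrium selects one of three regimes. For strongly quasiconvex energies and displacement boundary conditions, a smooth deformation is a local minimizer of the Griffith energy exactly when it is a weak local minimizer of the elastic energy. Conversely, every local minimizer of such a Griffith energy is a crack-free elastic equilibrium on an open set of full measure.
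\end{minipage}
\end{center}

\bigskip

\section{Introduction}
This paper compares the local minimizers of the energy of a brittle hyperelastic body with the equilibria that the same body has when it is not allowed to break.

Let $\Omega\subset\R^n$, $n\geq 2$, be the reference configuration, and let a deformation $\psi$ be prescribed on a part $D$ of its boundary. In the variational form of Griffith's theory \cite{FM,DFT}, a possibly discontinuous map $u:\Omega\to\R^N$ has energy
\begin{equation*}
\Fk(u)=E(u)+\kappa\,\Hn(K(u)),\qquad E(u)=\int_\Omega W(x,\nabla u)\,dx.
\end{equation*}
Here $\kappa>0$ is the toughness and $W$ has growth of order $p>1$. The crack $K(u)$ consists of the jump set of $u$ and of the part of $D$ where $u\neq\psi$.

Problem 11 in Ball's list \cite{Ball} asks for the status of this model with respect to classical fracture mechanics and to nonlinear elastostatics. Ball singles out fracture initiation and the study of local minimizers. He also points to the obstacle, namely that two nearby deformations may have very different jump sets. We answer two questions which belong to this problem.
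\begin{itemize}
\item When does a stable equilibrium of $E$ survive as a local minimizer of $\Fk$?
\item Is a local minimizer of $\Fk$ an elastic equilibrium outside a small closed set, or can its cracks be dense?
\end{itemize}
Local minimality is meant with respect to convergence in measure, and nothing is assumed on the shape, the size or the number of the cracks.

The answer to the first question depends on the quantity
\begin{equation}\label{Theta}
\Theta(u_0):=\limsup_{r\to0}\ \sup_{x\in\Ob}\ \frac1{r^{n-1}}\int_{\Omega\cap B_r(x)}|\nabla u_0|^p\,dy .
\end{equation}
Let $u_0$ be a stable equilibrium in the sense of Definition \ref{stable}, a condition which involves only Sobolev perturbations. Let $\kappa_c(u_0)$ be the toughness above which $u_0$ is a local minimizer of $\Fk$. We prove that
\begin{equation}\label{main}
C^{-1}\Theta(u_0)\leq\kappa_c(u_0)\leq C\,\Theta(u_0).
\end{equation}
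In the \emph{subcritical} regime $\Theta=0$ the equilibrium is thus a local minimizer for every toughness. In the \emph{supercritical} regime $\Theta=+\infty$ it never is. In the \emph{critical} regime $0<\Theta<+\infty$ there is a positive and finite threshold, as in Griffith's criterion.

For regular equilibria the stability condition follows from classical ones. If $W$ is strongly quasiconvex and $D=\partial\Omega$, a deformation of class $C^2$ is a local minimizer of $\Fk$ \emph{if and only if} it minimizes $E$ among $C^1$-small perturbations. The second variation is allowed to degenerate. For mixed boundary conditions and frame indifferent energies, every equilibrium whose gradient is uniformly close to the identity is a local minimizer of $\Fk$. Both statements cover energies which blow up as $\det\nabla u\to0$.

As for the second question, let $W$ be strongly quasiconvex. We show that every local minimizer of $\Fk$ has no jumps, and is a $C^1$ solution of the equilibrium equations, in an open set of full measure. This extends Evans' theorem \cite{Ev} to brittle bodies.

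The closest earlier work on the first question is by Chambolle, Giacomini and Ponsiglione \cite{CGP}, to whom the distinction between weak and strong singularities in terms of the local energy is due. Their results concern convex energies in the plane. They treat cracks with a bounded number of components and, under stronger assumptions, scalar $SBV$ displacements. In higher dimension the minimality of harmonic functions with bounded gradient, under a smallness condition, was proved by calibration in \cite{ABD}; that method is scalar. For Sobolev competitors, sufficient conditions based on quasiconvexity and on a positive second variation are given in \cite{Zh,GM}. The second question is settled, in the stronger form that the jump set is essentially closed, for several energies whose Sobolev minimizers satisfy decay estimates at every point; see \cite{DCL,FF,AFF,CFI,CCI}. Such estimates are not available for general quasiconvex energies.

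Our starting point is the argument used by Scardia \cite[Section 4]{Sca} to show that sufficiently tough microfractures produce no damage. There the periodicity cells are sorted by the area of the crack they contain. In the good cells the displacement is replaced by a Sobolev function, with a small \emph{relative} error in the energy, while the bad cells fill a negligible volume. In \cite{Sca} the cracks lie in prescribed inclusions of a single size and the replacement is harmonic. We carry out the same sorting at all scales. Since $W$ is not convex, the replacement is built by Lipschitz truncation \cite{AF84,Amb}, at a level chosen by the pigeonhole argument of \cite{DMS}. The level is modulated by a weight, of the type introduced in \cite{CR}, which records the singularities of $u_0$. The resulting error is linear in the area of the crack.

Some parts of Ball's problem are not addressed here. We do not compute the exact value of $\kappa_c$ in the critical regime. Moreover, the closure of the crack of a local minimizer is shown to have zero volume, but not to have finite area.

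The paper is organized as follows. Section 2 contains the setting, and Section 3 the replacement procedure. In Section 4 we prove (\ref{main}). Regular equilibria are treated in Section 5, and local minimizers with cracks in Section 6. In the last section we give a direct proof for linearized elasticity, and we deduce the laws of crack initiation of \cite{CGP} in every dimension and for arbitrary cracks.

\section{Preliminaries and formulation of the problem}
\noindent
For the space $GSBV$ we refer to \cite{AFP,DFT}. We denote by $GSBV^p(\Omega;\R^N)$ the maps $u$ with components in $GSBV(\Omega)$ such that $\nabla u\in L^p$ and the jump set $S_u$ has finite $\Hn$ measure. Boundary values are understood as traces. The Lebesgue measure of $A$ is $|A|$, and $\Omega_r(x):=\Omega\cap B_r(x)$. The non-centred maximal operator is denoted by $\mathcal M$; before it is applied, functions are extended by zero.

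Let $\Omega$ be a bounded connected open set with Lipschitz boundary. Let $D\subset\partial\Omega$ be a Borel set, possibly empty, such that
\begin{equation}\label{thick}
\Hn(D\cap B_r(x))\geq c\,r^{n-1}\quad\hbox{for } x\in D,\ r\leq1 .
\end{equation}
We write $W^{1,p}_D$ for the maps in $W^{1,p}(\Omega;\R^N)$ which vanish on $D$.

Since $\Omega$ is Lipschitz, there are $L\geq4$ and $r_\Omega\in(0,1]$ with the following properties. For $x\in\Ob$ and $r\leq r_\Omega$ we have $|\Omega_r(x)|\geq c\,r^n$. Moreover there is an open set $U(x,r)$ such that
$$\Omega_{2r}(x)\subset U(x,r)\subset\Omega_{Lr}(x)$$
and $r^{-1}U(x,r)$ is bi-Lipschitz equivalent to a cube, with uniform constants.

Let $1<p<\infty$, and let $W:\Omega\times\R^{N\times n}\to[0,+\infty)$ be a Borel function with
\begin{equation}\label{growth}
c\,|F|^p-C\leq W(x,F)\leq C(1+|F|^p).
\end{equation}
Let $\psi$ be a Lipschitz map. For $u,w\in GSBV^p(\Omega;\R^N)$ we set
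$$K(u):=S_u\cup\{x\in D:u\neq\psi\},\qquad K_0(w):=S_w\cup\{x\in D:w\neq0\},$$
and we define $E$ and $\Fk$ as in the Introduction.

\begin{defn}
A map $u\in GSBV^p(\Omega;\R^N)$ is a \emph{local minimizer} of $\Fk$ if there is $\eps>0$ such that $\Fk(u)\leq\Fk(u')$ for every $u'\in GSBV^p(\Omega;\R^N)$ with $\int_\Omega\min\{|u'-u|,1\}\,dx\leq\eps$. For $u_0\in\psi+W^{1,p}_D$ we put
$$\kappa_c(u_0):=\inf\{\kappa>0: u_0 \hbox{ is a local minimizer of }\Fk\}\in[0,+\infty].$$
\end{defn}

\begin{defn}\label{stable}
A map $u_0\in\psi+W^{1,p}_D$ is a \emph{stable equilibrium} if there are $c_0,\eps_0>0$ such that
\begin{equation}\label{S}
E(u_0+\varphi)-E(u_0)\geq c_0\int_{\{|\nabla\varphi|>1+|\nabla u_0|\}}|\nabla\varphi|^p\,dx
\end{equation}
for every $\varphi\in W^{1,p}_D$ with $\|\varphi\|_{L^1}\leq\eps_0$.
\end{defn}

\begin{rem}\label{minor}
Condition (\ref{S}) asks for strict stability only against perturbations with large gradient. It holds for the minimizer of $E$ whenever $W(x,\cdot)$ is of class $C^1$ and
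$$W(x,F+\xi)\geq W(x,F)+D_FW(x,F)\cdot\xi+c\,(|F|+|\xi|)^{p-2}|\xi|^2.$$
Nonconvex examples are given in Section 5.

Suppose that $u_0$ is a local minimizer of $\Fk$. Then it is also one for every density $\widetilde W\geq W$, possibly infinite-valued, with $\widetilde W(x,\nabla u_0)=W(x,\nabla u_0)$. It also remains one if a constraint that it satisfies, such as injectivity, is imposed on the competitors.
\end{rem}

We shall use the following weak form of the Poincar\'e inequality of \cite{DCL}.

\begin{lem}\label{poin}
There are $\beta_0,C>0$ with the following property. Let $x\in\Ob$, $r\leq r_\Omega$, $0<\beta\leq\beta_0$, and let $w\in GSBV^p(\Omega;\R^N)$ satisfy $\Hn(K_0(w)\cap B_{Lr}(x))\leq\beta r^{n-1}$. Set $U=U(x,r)$. Then there is $m\in\R^N$ such that
\begin{equation*}
\Big|\Big\{y\in U:|w(y)-m|>\frac{C}{\beta\,r^{n-1}}\int_U|\nabla w|\,dz\Big\}\Big|\leq C\beta r^n .
\end{equation*}
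If $B_r(x)$ meets $D$, one can take $m=0$.
\end{lem}

\begin{proof}
We may assume $N=1$. Let $m=0$ if $B_r(x)$ meets $D$, and let $m$ be a median of $w$ in $U$ otherwise. Fix $\tau>\beta^{-1}r^{1-n}\int_U|\nabla w|$. By the coarea formula there is $t\in(m,m+\tau)$ such that $\{w>t\}$ has perimeter at most $2\beta r^{n-1}$ in $U$.

The characteristic function of this set either vanishes on half of $U$ or, by (\ref{thick}), has zero trace on a part of $\partial U$ of measure at least $(c-\beta_0)r^{n-1}$. In both cases the Poincar\'e inequality in $BV(U)$ gives $|U\cap\{w>t\}|\leq C\beta r^n$. The set $\{w<m-\tau\}$ is treated in the same way.
\end{proof}

\section{Good and bad balls: removal of the cracks}
\noindent
We first replace $w$ by a Sobolev map, leaving it unchanged at those points around which the crack is small at every scale. The constant $\delta$ of the next lemma is kept fixed afterwards.

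\begin{lem}\label{ext}
There are $\delta,C>0$ with the following property. Let $w\in GSBV^p(\Omega;\R^N)$, $\rho\leq r_\Omega$, and let $\mu\geq0$ satisfy $|\{|w|>\mu\}|\leq\delta\rho^n$. Let $Z\subset\Ob$ be a closed set such that
\begin{equation*}
\Hn(K_0(w)\cap B_r(x))\leq\delta r^{n-1}\quad\hbox{for } x\in Z,\ r\leq\rho .
\end{equation*}
Then there is $v\in W^{1,p}_D$ such that $v=w$ a.e.\ in $Z$ and
\begin{equation}\label{extb}
|\nabla v|+\frac{|v|}{\rho}\leq C\Big(h+\frac\mu\rho\Big)\quad\hbox{a.e.\ in }\Omega,
\end{equation}
where, with the convention $\sup\emptyset=0$,
$$h(y):=\sup\Big\{r^{-n}\int_{\Omega_r(x)}|\nabla w|\,dz:\ x\in Z,\ r\leq\rho,\ y\in B_r(x)\Big\}\leq C\mathcal M(\nabla w)(y).$$
\end{lem}

\begin{proof}
Put $\rho':=\rho/(60L)$, and let $m(y,r)$ be a vector of medians of the components of $w$ in $\Omega_r(y)$. If $\delta$ is small, then
\begin{equation}\label{top}
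|m(y,r)|\leq C\mu\quad\hbox{for } y\in\Ob,\ r\geq\rho'/2 .
\end{equation}

\textit{First step: comparison of medians.} Let $y\in\Omega$ and $r\leq2\rho'$ satisfy $\dist(y,Z)\leq20r$. Consider two balls $B_{r_i}(y_i)$, $i=1,2$, which contain $y$, with $y_i\in\Ob$ and $r/2\leq r_i\leq2r$. Both lie in $B_{30r}(x)$, where $x\in Z$ is a point nearest to $y$.

We apply Lemma \ref{poin} at $x$, with radius $30r$ and $\beta=L^{n-1}\delta$. For small $\delta$ the exceptional set occupies less than half of each $\Omega_{r_i}(y_i)$. Hence
\begin{equation}\label{med}
|m(y_1,r_1)-m(y_2,r_2)|\leq Cr\,h(y).
\end{equation}
If one of the two balls meets $D$, then both medians are bounded by $Cr\,h(y)$.

\textit{Second step: construction of $v$.} For $0<\eps<\rho'$ the function
$$R(y):=\min\{\rho',\eps+\tfrac1{10}\dist(y,Z)\}$$
is $\frac1{10}$-Lipschitz. By Vitali's lemma there are finitely many points $y_j\in\Ob$ such that, with $r_j:=R(y_j)$, the balls $B_{r_j/10}(y_j)$ are disjoint and the balls $B_{r_j/2}(y_j)$ cover $\Ob$. If two of the balls $B_j:=B_{r_j}(y_j)$ meet, their radii differ by a factor of at most $2$. So they have bounded overlap, and there are $\varphi_j\in C_c^\infty(B_j;[0,1])$ with $\sum_j\varphi_j=1$ in $\Ob$ and $|\nabla\varphi_j|\leq C/r_j$.

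Let $m_j:=0$ if $B_j$ meets $D$, and $m_j:=m(y_j,r_j)$ otherwise. Then $v_\eps:=\sum_jm_j\varphi_j$ belongs to $W^{1,p}_D$, and $\nabla v_\eps=\sum_k(m_k-m_j)\otimes\nabla\varphi_k$ in $\Omega$ for every $j$.

We check (\ref{extb}) for $v_\eps$ at a point $y\in\Omega\cap B_j$. If $r_j=\rho'$, it follows from (\ref{top}). If $r_j<\rho'$, then $\dist(y,Z)\leq11r_j$, and the first step gives $|\nabla v_\eps(y)|\leq Ch(y)$. Applying (\ref{med}) to the balls $B_{2^ir_j}(y_j)$ until their radius reaches $\rho'$, and then using (\ref{top}), we also get $|m_j|\leq C(\rho h(y)+\mu)$.

Since $h\in L^p$, a subsequence of $v_\eps$ converges weakly in $W^{1,p}_D$, and a.e., to a map $v$ which satisfies (\ref{extb}). If $y\in Z$, the balls $B_j$ containing $y$ have radius at most $2\eps$. Therefore $v_\eps(y)\to w(y)$ at all points of $Z\cap\Omega$ where $w$ is approximately continuous.
\end{proof}

The energy of $v$ in the modified region may be comparable with the whole energy of $w$. We now make this relative error small by enlarging the family of bad balls.

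\begin{thm}[Replacement with a small relative error]\label{heal}
Let $5\rho\leq r_\Omega$, and let $a\in L^p(\Omega)$, $a\geq1$, satisfy
\begin{equation}\label{A1}
r^{-n}\int_{\Omega_r(x)}a^p\,dy\leq A\essinf_{\Omega_r(x)}a^p\quad\hbox{for } x\in\Ob,\ r\leq5\rho .
\end{equation}
Let $w\in GSBV^p(\Omega;\R^N)$ satisfy $|\{|w|>\rho\}|\leq\delta\rho^n$. Set $s:=\Hn(K_0(w))$ and
$$\theta:=\sup\Big\{r^{1-n}\int_{\Omega_r(x)}a^p\,dy:\ x\in\Ob,\ 0<r\leq5\min\big\{\rho,(s/\delta)^{\frac1{n-1}}\big\}\Big\}.$$
Then for every integer $k\geq1$ there are $\lambda\in[2,2^k]$, a set $O\subset\Omega$ and $v\in W^{1,p}_D$ such that $v=w$ a.e.\ in $\Omega\setminus O$ and
\begin{gather}
|\nabla v|+|v|/\rho\leq C\lambda a\quad\hbox{a.e.\ in }\Omega,\label{h1}\\
\int_O(\lambda a)^p\,dx\leq\frac Ck\int_{\{|\nabla w|>a\}}|\nabla w|^p\,dx+C\,2^{kp}\,\theta\,s .\label{h2}
\end{gather}
The constant $C$ depends only on $A$, $N$, $p$, $\Omega$ and $D$.
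\end{thm}

\begin{proof}
Let $\nu$ be the measure $a^p\,dx$ on $\Omega$. In this proof a ball $B=B_r(x)$ always has $x\in\Ob$ and $r\leq\rho$.

\textit{First step: cracked balls.} We call $B$ \emph{cracked} if $\Hn(K_0(w)\cap B)>\delta r^{n-1}$, and we denote by $O'$ the union of such balls. Their radii do not exceed $(s/\delta)^{1/(n-1)}$. By Vitali's lemma,
\begin{equation}\label{cover}
O'\subset\bigcup_iB_{5r_i}(x_i),\qquad\sum_ir_i^{n-1}\leq s/\delta,
\end{equation}
for some disjoint cracked balls $B_{r_i}(x_i)$. Hence $\nu(O')\leq C\theta s$.

\textit{Second step: strained balls.} We call $B$ \emph{$\lambda$-strained} if $\int_{\Omega\cap B}|\nabla w|>(\lambda+1)\int_{\Omega\cap B}a$, and we denote by $O_\lambda$ the union of such balls. Let $f:=|\nabla w|\chi_{\{|\nabla w|>a\}}$. For a $\lambda$-strained ball we have $\int_{\Omega\cap B}f>\lambda\int_{\Omega\cap B}a$, so that by (\ref{A1})
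$$\int_B\frac fa\,d\nu=\int_{\Omega\cap B}fa^{p-1}dx>\lambda\,|\Omega\cap B|\essinf_{\Omega\cap B}a^p\geq c\,\lambda\,\nu(B).$$
Thus $\Omega\cap O_\lambda\subset\{\mathcal M_\nu(f/a)>c\lambda\}$, where $\mathcal M_\nu$ is the non-centred maximal operator associated with $\nu$ and with our family of balls.

Again by (\ref{A1}), $\nu(B_{5r}(x))\leq C\nu(B_r(x))$. So $\mathcal M_\nu$ is of weak type $(1,1)$ and is bounded on $L^p(\nu)$. It follows that
$$\sum_{i=1}^k2^{ip}\,\nu(O_{2^i})\leq C\int_\Omega\big(\mathcal M_\nu(f/a)\big)^p\,d\nu\leq C\int_\Omega f^p\,dx .$$

\textit{Third step: conclusion.} Let $\lambda=2^i$ correspond to the smallest term of the last sum. Then $O:=\Omega\cap(O'\cup O_\lambda)$ satisfies (\ref{h2}). A ball centred in the closed set $Z:=\Ob\setminus(O'\cup O_\lambda)$ is neither cracked nor $\lambda$-strained. Hence Lemma \ref{ext} applies with $\mu=\rho$, and $h\leq C\lambda a$ a.e.\ by (\ref{A1}). This gives (\ref{h1}).
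\end{proof}

\section{Singular equilibria: the three regimes}
\noindent
Throughout this section $u_0$ is a stable equilibrium and $g:=1+|\nabla u_0|$. The constants may depend on $N$, $p$, $\Omega$, $D$, on the constants in (\ref{growth}), on the Lipschitz constant of $\psi$, and on $c_0$. We shall use Theorem \ref{heal} with the weight
$$a:=\big(\mathcal M(g^q)\big)^{1/q},\qquad q:=\max\Big\{1,\frac{np}{n+p}\Big\}<p .$$
Notice that $a\in L^p(\Omega)$ and $a\geq g$ a.e.\ in $\Omega$.

\begin{lem}\label{weight}
For $\rho$ small enough the weight $a$ satisfies (\ref{A1}) with $A=C$. Moreover,
\begin{equation}\label{mor}
\limsup_{r\to0}\ \sup_{x\in\Ob}\ r^{1-n}\int_{\Omega_r(x)}a^p\,dy\leq C\,\Theta(u_0).
\end{equation}
\end{lem}

\begin{proof}
Let $x\in\Ob$. Put $m=0$ if $B_{2r}(x)$ meets $D$; otherwise let $m$ be the mean of $u_0-\psi$ on $U(x,2r)$. If $\chi$ is a cut-off function supported in $B_{2r}(x)$, then $\varphi=-\chi(u_0-\psi-m)$ is admissible in (\ref{S}) for small $r$, uniformly in $x$. By (\ref{growth}), the usual hole-filling argument \cite[Chapter 6]{Giu} gives
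$$\int_{\Omega_r(x)}|\nabla u_0|^p\,dy\leq\frac C{r^p}\int_{\Omega_{2r}(x)}|u_0-\psi-m|^p\,dy+Cr^n .$$
The Sobolev--Poincar\'e inequality in $U(x,2r)$, together with (\ref{thick}), then yields
\begin{equation}\label{RH}
r^{-n}\int_{\Omega_r(x)}g^p\,dy\leq C\,b(x,r)^p,\qquad b(x,r):=\sup_{R\geq r}\Big(R^{-n}\int_{\Omega_R(x)}g^q\,dy\Big)^{1/q}.
\end{equation}
Distinguishing balls of radius smaller and larger than $r$, we see that in $B_r(x)$
$$c\,b(x,r)^q\leq a^q\leq\mathcal M(g^q\chi_{B_{3r}(x)})+C\,b(x,r)^q.$$
Since $\mathcal M$ is bounded on $L^{p/q}$, (\ref{RH}) implies $r^{-n}\int_{\Omega_r(x)}a^p\leq C\,b(x,r)^p$. This proves (\ref{A1}).

By H\"older's inequality we also obtain
$$r^{1-n}\int_{\Omega_r(x)}a^p\,dy\leq C\sup_{R\geq r}\ \frac rR\,R^{1-n}\int_{\Omega_R(x)}g^p\,dy .$$
The radii $R$ above any fixed threshold do not contribute in the limit $r\to0$, and (\ref{mor}) follows.
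\end{proof}

\begin{thm}[Bound from below]\label{below}
There is $C>0$ with the following property. For every $\Theta'>\Theta(u_0)$ there is $\rho>0$ such that
\begin{equation*}
E(u)\geq E(u_0)-C\,\Theta'\,\Hn(K(u))
\end{equation*}
for every $u\in GSBV^p(\Omega;\R^N)$ with $|\{|u-u_0|>\rho\}|\leq\delta\rho^n$.
\end{thm}

\begin{proof}
Set $w:=u-u_0$, $s:=\Hn(K(u))=\Hn(K_0(w))$ and $f:=|\nabla w|\chi_{\{|\nabla w|>a\}}$. Let $k$ be an integer, to be fixed below independently of $\rho$ and $\Theta'$, and let $\lambda$, $O$, $v$ be given by Theorem \ref{heal}. We take $\rho$ so small that $\theta\leq C\Theta'$, by (\ref{mor}), and that
$$\|v\|_{L^1}\leq C\rho\,2^k\|a\|_{L^1}\leq\eps_0,$$
by (\ref{h1}). Since $a\geq g$ and $\nabla v=\nabla w$ a.e.\ outside $O$, condition (\ref{S}) gives
$$E(u_0+v)-E(u_0)\geq c_0\int_{\Omega\setminus O}f^p\,dx .$$
On the other hand, by (\ref{growth}) and (\ref{h1}),
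$$E(u)-E(u_0+v)=\int_O\big(W(x,\nabla u_0+\nabla w)-W(x,\nabla u_0+\nabla v)\big)\,dx\geq c\int_O|\nabla w|^p\,dx-C\int_O(\lambda a)^p\,dx .$$
We add the two inequalities and use (\ref{h2}):
$$E(u)-E(u_0)\geq\Big(\min\{c,c_0\}-\frac Ck\Big)\int_\Omega f^p\,dx-C\,2^{kp}\,\Theta' s .$$
It remains to fix $k$ so that the coefficient of the integral is nonnegative.
\end{proof}

\begin{thm}[The three regimes]\label{three}
Every stable equilibrium satisfies (\ref{main}). In particular, it is a local minimizer of $\Fk$ for every $\kappa>0$ if and only if $\Theta(u_0)=0$, and for some $\kappa>0$ if and only if $\Theta(u_0)<+\infty$.
\end{thm}

\begin{proof}
The inequality $\kappa_c\leq C\Theta$ follows from Theorem \ref{below}.

Conversely, let $u_0$ be a local minimizer of $\Fk$. We compare it with the map $u$ which equals $0$ in $\Omega_r(x)$ and $u_0$ elsewhere. Since $\Hn(K(u))\leq Cr^{n-1}$, for small $r$ and all $x\in\Ob$ we get
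$$c\int_{\Omega_r(x)}|\nabla u_0|^p\,dy\leq Cr^n+C\kappa\,r^{n-1}.$$
Hence $\Theta(u_0)\leq C\kappa$.
\end{proof}

\begin{rem}
All three regimes occur for $n=3$, $N=1$ and $W(F)=|F|^2$. Let $\Omega$ be the unit ball without a closed circular cone with vertex $0$, and let $D=\partial\Omega$. Let $u_0$ be the positive homogeneous harmonic function which vanishes on the surface of the cone. Its degree $\alpha$ takes every value in $(0,1)$ as the opening of the cone varies. The equilibrium is subcritical, critical or supercritical according as $\alpha>1/2$, $\alpha=1/2$ or $\alpha<1/2$.
\end{rem}

\section{Regular equilibria: elastic stability is enough}
\noindent
From now on $p\geq2$ and $W$ does not depend on $x$. We set
$$\Phi(\xi):=|\xi|^2+|\xi|^p,\qquad G(F,\xi):=W(F+\xi)-W(F)-DW(F)\cdot\xi .$$
A continuous density $W$ is \emph{strongly quasiconvex} if there is $\gamma>0$ such that
\begin{equation}\label{QC}
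\int_Q\big(W(F+\nabla\varphi)-W(F)\big)\,dx\geq\gamma\int_Q\Phi(\nabla\varphi)\,dx
\end{equation}
for every matrix $F$, every cube $Q$ and every $\varphi\in W_0^{1,p}(Q;\R^N)$. It is well known \cite{Giu} that (\ref{growth}) and (\ref{QC}) imply
\begin{equation}\label{lip}
|W(F)-W(F')|\leq C(1+|F|+|F'|)^{p-1}|F-F'|.
\end{equation}

\begin{thm}[Displacement problem]\label{equiv}
Let $\partial\Omega$ be of class $C^2$, $D=\partial\Omega$ and $\psi=u_0\in C^2(\Ob;\R^N)$. Let $W$ satisfy (\ref{growth}), be strongly quasiconvex, and be of class $C^3$ near $\nabla u_0(\Ob)$. Then the following conditions are equivalent:
\begin{itemize}
\item[(a)] $E(u_0+\varphi)\geq E(u_0)$ for all $\varphi$ which vanish on $\partial\Omega$ and are small enough in $C^1(\Ob)$;
\item[(b)] $u_0$ is a stable equilibrium;
\item[(c)] $u_0$ is a local minimizer of $\Fk$ for every $\kappa>0$;
\item[(d)] $u_0$ is a local minimizer of $\Fk$ for some $\kappa>0$.
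\end{itemize}
\end{thm}

The passage from $C^1$ to a much weaker topology, without any nondegeneracy, is in the spirit of \cite{BN}. The first step of the proof is a G\aa rding inequality of a known type (compare \cite{KS}); we derive it in the form that we need.

\begin{proof}
Since $\Theta(u_0)=0$, (b) implies (c) by Theorem \ref{three}. It is clear that (c) implies (d), and that (d) implies (a). Let us assume (a) and prove (b).

\textit{First step: G\aa rding inequality.} We claim that there are $c_1,C_1,\eps_1>0$ such that
\begin{equation}\label{gard}
\int_\Omega G(\nabla u_0+\nabla b,\nabla\zeta)\,dx\geq c_1\int_\Omega\Phi(\nabla\zeta)\,dx-C_1\int_\Omega\Phi(\zeta)\,dx
\end{equation}
whenever $\zeta\in W_0^{1,p}$ and $\|\nabla b\|_{L^\infty}\leq\eps_1$.

If $F$ and $F'$ are close to each other and to $\nabla u_0(\Ob)$, then
\begin{equation}\label{G}
|G(F,\xi)|\leq C\,\Phi(\xi),\qquad|G(F,\xi)-G(F',\xi)|\leq C|F-F'|\,\Phi(\xi).
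\end{equation}
This follows from Taylor's formula for small $\xi$, and from (\ref{lip}) otherwise.

Extend $\zeta$ by zero and consider a grid of cubes $Q$ of side $\ell$. Let $Q'$ be the concentric cube of side $(1-\tau)\ell$. We can translate the grid so that the frames $Q\setminus Q'$ carry at most the fraction $n\tau$ of $\int\Phi(\nabla\zeta)$. For each $Q$ which meets $\Omega$, choose $F_Q\in\nabla u_0(Q\cap\Omega)$ and a cut-off function $\chi_Q\in C_c^\infty(Q)$ equal to $1$ on $Q'$. By (\ref{G}),
\begin{align*}
\int_{Q\cap\Omega}G(\nabla u_0+\nabla b,\nabla\zeta)\geq{}&\int_QG(F_Q,\nabla(\chi_Q\zeta))-C(\eps_1+\ell)\int_Q\Phi(\nabla\zeta)\\
&-C\int_{Q\setminus Q'}\Phi(\nabla\zeta)-C_{\ell,\tau}\int_Q\Phi(\zeta).
\end{align*}
By (\ref{QC}) the first integral on the right is at least $\gamma\int_{Q'}\Phi(\nabla\zeta)$. Summing over $Q$, and taking $\eps_1$, $\ell$, $\tau$ small, we obtain (\ref{gard}).

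\textit{Second step: an auxiliary problem.} Let $\Lambda:=8C_1$, fix $\sigma>n$, and consider
\begin{equation}\label{aux}
-\dv DW(\nabla u_0+\nabla b)+\Lambda b=\Lambda f,\qquad b\in W^{2,\sigma}\cap W_0^{1,\sigma}.
\end{equation}
By (a), $b=0$ solves (\ref{aux}) for $f=0$. Near $b=0$ the left-hand side is a $C^1$ map with values in $L^\sigma$. Its differential at $0$ is
$$\zeta\mapsto-\dv(D^2W(\nabla u_0)\nabla\zeta)+\Lambda\zeta.$$
Applying (\ref{gard}) with $b=0$ to $t\zeta$, and letting $t\to0$, we see that this operator is coercive on $H_0^1$. Its coefficients are of class $C^1$. Hence, by the $L^\sigma$ theory of strongly elliptic systems \cite{ADN}, it is an isomorphism from $W^{2,\sigma}\cap W_0^{1,\sigma}$ onto $L^\sigma$.

By the implicit function theorem, for every $f$ small enough in $L^\sigma$ problem (\ref{aux}) has a solution $b$ which is small in $C^1(\Ob)$. In particular, using (a), we may assume that
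\begin{equation}\label{bsmall}
|b|\leq\tfrac14,\qquad|\nabla b|\leq\min\{\eps_1,\tfrac12\},\qquad E(u_0+b)\geq E(u_0).
\end{equation}

\textit{Third step: proof of (\ref{S}).} Let $\varphi\in W_0^{1,p}$ with $\|\varphi\|_{L^1}\leq\eps_0$, and let $T$ be the projection of $\R^N$ onto the closed unit ball. Then $f:=T\varphi$ satisfies $\|f\|_{L^\sigma}^\sigma\leq\eps_0$. Let $b$ be the corresponding solution of (\ref{aux}), and put $\zeta:=\varphi-b$. Testing (\ref{aux}) with $\zeta$ we find
$$E(u_0+\varphi)=E(u_0+b)+\Lambda\int_\Omega(T\varphi-b)\cdot\zeta\,dx+\int_\Omega G(\nabla u_0+\nabla b,\nabla\zeta)\,dx .$$
Since $Tb=b$ and $T$ is the projection onto a convex set,
$$(T\varphi-b)\cdot\zeta\geq|T\varphi-b|^2\geq\tfrac14\min\{|\zeta|^2,1\}.$$
Moreover $\Phi(\zeta)\leq2\min\{|\zeta|^2,1\}+Cz^p$, where $z:=(|\zeta|-\frac12)^+$. By (\ref{gard}), (\ref{bsmall}) and the choice of $\Lambda$,
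$$E(u_0+\varphi)-E(u_0)\geq c_1\int_\Omega\Phi(\nabla\zeta)\,dx-C\int_\Omega z^p\,dx .$$
The function $z\in W_0^{1,p}(\Omega)$ vanishes outside $\{|\varphi|>1/4\}$, a set of measure at most $4\eps_0$. Hence $\int z^p\leq C\eps_0^{p/n}\int|\nabla\zeta|^p$, and the last term is absorbed for small $\eps_0$. Finally, $|\nabla\zeta|\geq|\nabla\varphi|/2$ where $|\nabla\varphi|>1$. This proves (\ref{S}).
\end{proof}

\begin{rem}
Theorem \ref{equiv} extends to polyconvex densities which penalize interpenetration. Let $N=n\leq p$ and
$$\widetilde W(F)=\gamma\,\Phi(F)+H(M(F)),$$
where $M(F)$ is the vector of the minors of $F$. Assume that $H$ is convex, takes values in $[0,+\infty]$, and is finite and of class $C^3$ near $M(\nabla u_0(\Ob))$.

Replace $H$ by its infimal convolution with $j|\cdot|$. For large $j$ we obtain a density $W\leq\widetilde W$ which satisfies the assumptions of the theorem and coincides with $\widetilde W$ near $\nabla u_0(\Ob)$. By Remark \ref{minor}, conditions (a), (c) and (d) are equivalent for $\widetilde W$ too.
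\end{rem}

At small strains neither quasiconvexity nor smoothness is needed, and the growth of the density for large strains plays no role. For Sobolev competitors this observation goes back to John \cite{John}.

\begin{thm}[Mixed problem at small strain]
Let $N=n$ and $D\neq\emptyset$. Let $\widetilde W:\R^{n\times n}\to[0,+\infty]$ be a Borel function, of class $C^2$ near the identity $I$, with $\widetilde W(I)=0$ and $\widetilde W\geq c\,\dist^2(\cdot,SO(n))$. Then there is $\eps>0$ with the following property. Let $u_0=\psi$ satisfy $\|\nabla u_0-I\|_{L^\infty}\leq\eps$ and
$$\int_\Omega D\widetilde W(\nabla u_0)\cdot\nabla\varphi\,dx=0\quad\hbox{for every }\varphi\in W^{1,2}_D .$$
Then $u_0$ is a local minimizer of the Griffith energy with density $\widetilde W$, for every $\kappa>0$.
\end{thm}

\begin{proof}
Let $W(F):=\min\{\widetilde W(F),1+|F|^2\}$. This density has the properties assumed for $\widetilde W$, coincides with it near $I$, and satisfies (\ref{growth}) with $p=2$. For $|F-I|\leq\eps$ we have
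$$G(F,\xi)\geq c\,\dist^2(I+\xi,SO(n))-\omega(\eps)|\xi|^2,$$
where $\omega(\eps)\to0$ as $\eps\to0$. For $\xi$ in a fixed small ball this follows by comparing $G(F,\xi)$ with $G(I,\xi)=W(I+\xi)$, since $D^2W$ is uniformly continuous. Outside that ball it follows from the lower bound on $W$ and from $W(F)+|DW(F)|\leq C\eps$.

The rigidity estimate of \cite{FJM}, combined with the boundary condition as in \cite{DNP}, gives
$$\int_\Omega|\nabla\varphi|^2\,dx\leq C\int_\Omega\dist^2(I+\nabla\varphi,SO(n))\,dx\quad\hbox{for }\varphi\in W_D^{1,2}.$$
Thus, for small $\eps$,
$$E(u_0+\varphi)-E(u_0)=\int_\Omega G(\nabla u_0,\nabla\varphi)\,dx\geq c\int_\Omega|\nabla\varphi|^2\,dx.$$
We conclude by Theorem \ref{three} and Remark \ref{minor}.
\end{proof}

\section{Local minimizers with cracks: partial regularity}
\noindent
In this section $W$ is of class $C^2$, is strongly quasiconvex, and satisfies (\ref{growth}) with $p\geq2$.

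\begin{thm}\label{partial}
Let $u$ be a local minimizer of $\Fk$. Then there is an open set $\Omega_0\subset\Omega$ with $|\Omega\setminus\Omega_0|=0$ such that $u\in C^{1,1/2}_{loc}(\Omega_0;\R^N)$ and $\dv DW(\nabla u)=0$ in $\Omega_0$ in the sense of distributions. In particular, the closure of $S_u$ has zero Lebesgue measure.
\end{thm}

A perturbation supported in a small ball is small in measure. So there is $r_1\in(0,1]$ such that $u$ minimizes $\Fk$ with respect to all perturbations supported in a ball $B_r(x)\subset\subset\Omega$ with $r\leq r_1$. For such balls we define the excess
$$X(x,r,F):=\frac1{r^n}\Big(\int_{B_r(x)}\Phi(\nabla u-F)\,dy+\Hn(S_u\cap B_r(x))\Big).$$
Notice that the area of the crack is scaled like a volume.

\begin{lem}\label{decay}
For every $M>0$ there is $C_M>0$ with the following property. For every $\tau\in(0,1/8)$ there is $\eps>0$ such that, if $|F|\leq M$ and $X:=X(x,r,F)\leq\eps$, then some matrix $F'$ satisfies
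$$|F'-F|^2\leq C_MX,\qquad X(x,\tau r,F')\leq C_M\tau^2X .$$
\end{lem}

\begin{proof}
The case $X=0$ is trivial. Fix $\tau$ and consider sequences with $|F_j|\leq M$ and $0<t_j^2:=X(x_j,r_j,F_j)\to0$. It is enough to prove the conclusion along a subsequence, with $C_M$ independent of $\tau$ and of the sequences. We may assume that $F_j\to F_\infty$.

On the unit ball $B_1$ let
$$w_j(y):=r_j^{-1}u(x_j+r_jy)-F_jy-m_j,$$
where $m_j\in\R^N$ is chosen so that the components of $w_j$ have median zero. With $s_j:=\Hn(S_{w_j})$ we have
\begin{equation}\label{tj}
\int_{B_1}\Phi(\nabla w_j)\,dy+\frac{s_j}{r_j}=t_j^2 .
\end{equation}
Moreover $w_j$ minimizes $\int_{B_1}W(F_j+\nabla w)\,dy+\frac{\kappa}{r_j}\Hn(S_w)$ under compactly supported perturbations.

\textit{First step: removal of the cracks.} By the proof of Lemma \ref{poin}, $w_j\to0$ in measure. We apply Theorem \ref{heal} in $B_1$, with $D=\emptyset$, $a=1$ and a fixed $\rho$. Here $\theta\leq Cs_j^{1/(n-1)}$. Letting $k=k_j\to\infty$ slowly, we find $v_j$, $O_j$, $\lambda_j$ such that
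\begin{equation}\label{vj}
v_j=w_j\ \hbox{a.e.\ outside }O_j,\qquad|\nabla v_j|\leq C\lambda_j,\qquad\lambda_j^p|O_j|=o(t_j^2).
\end{equation}

Let $O_j'\subset O_j$ be the part of $B_1$ covered by the cracked balls. By (\ref{cover}), $|O_j'|\leq Cs_j^{n/(n-1)}$. Lemma \ref{ext} provides a second Sobolev map $v_j'$, equal to $w_j$ outside $O_j'$, with $|\nabla v_j'|\leq C(\mathcal M(\nabla w_j)+1)$. The difference $d_j:=v_j'-v_j$ vanishes outside $O_j$, and $|O_j|\to0$. By (\ref{tj}), (\ref{vj}) and the Sobolev--Poincar\'e inequality,
\begin{equation}\label{dj}
\int_{B_1}|\nabla d_j|^p\,dy\leq Ct_j^2,\qquad\int_{B_1}|d_j|^p\,dy=o(t_j^2).
\end{equation}

\textit{Second step: $v_j$ is almost an elastic minimizer.} Choose integers $l_j\to\infty$ so slowly that $l_j^p\int|d_j|^p=o(t_j^2)$ and $l_js_j^{1/(n-1)}\to0$. Divide $B_{3/4}\setminus B_{1/2}$ into $l_j$ shells of equal thickness. One of them, $A_j$, satisfies $\int_{A_j}|\nabla d_j|^p\leq Ct_j^2/l_j$.

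Let $\chi_j$ be a radial function which rises from $0$ to $1$ across the inner half of $A_j$, with $|\nabla\chi_j|\leq Cl_j$. In the outer half of $A_j$ there is a sphere $\partial B_{R_j}$ on which the traces of $w_j$ and $v_j'$ agree outside a set of $\Hn$ measure at most $Cl_j|O'_j|$. By (\ref{tj}) this quantity is $o(r_jt_j^2)$.

Given $\varphi\in W_0^{1,p}(B_{1/2};\R^N)$, we compare $w_j$ with the map which equals $v_j+\varphi+\chi_jd_j$ in $B_{R_j}$ and $w_j$ elsewhere. The jump on $\partial B_{R_j}$ costs $o(t_j^2)$. The term $\chi_jd_j$ changes the gradient only in $O_j\cap A_j$, so by (\ref{vj}), (\ref{dj}) and the choice of $A_j$ it also costs $o(t_j^2)$. On the other hand, (\ref{growth}) and (\ref{vj}) give
$$\int_{B_{R_j}}W(F_j+\nabla w_j)\geq\int_{B_{R_j}}W(F_j+\nabla v_j)+c\int_{O_j\cap B_{R_j}}|\nabla w_j|^p-o(t_j^2).$$
Therefore, with an error which does not depend on $\varphi$,
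\begin{multline}\label{almost}
\int_{B_{1/2}}W(F_j+\nabla v_j)+c\int_{O_j\cap B_{1/2}}|\nabla w_j|^p+\frac\kappa{r_j}\Hn(S_{w_j}\cap B_{1/2})\\
\leq\int_{B_{1/2}}W(F_j+\nabla v_j+\nabla\varphi)+o(t_j^2).
\end{multline}
Taking $\varphi=0$, and using (\ref{vj}) again, we get
\begin{equation}\label{close}
\int_{B_{1/2}}\Phi(\nabla w_j-\nabla v_j)\,dy+\frac1{r_j}\Hn(S_{w_j}\cap B_{1/2})=o(t_j^2).
\end{equation}

\textit{Third step: linearization.} From here on we follow the scheme of \cite{Ev,AF87}. Let $\bar v_j$ be the mean of $v_j$, and put $h_j:=(v_j-\bar v_j)/t_j$. Since $\int_{B_1}\Phi(\nabla v_j)\leq2t_j^2$ for large $j$, we may assume that $h_j\rightharpoonup h$ in $H^1(B_1)$, with $\int|\nabla h|^2\leq2$.

We test (\ref{almost}) with $t_j\varphi$, where $\varphi\in C_c^\infty(B_{1/2};\R^N)$:
$$\int_0^1\!\!\int_{B_{1/2}}\frac{DW(F_j+t_j\nabla h_j+\vartheta t_j\nabla\varphi)-DW(F_j)}{t_j}\cdot\nabla\varphi\,dy\,d\vartheta\geq-o(1).$$
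For fixed $\eta>0$ the set $\{|\nabla v_j|>\eta\}$ contributes $O(t_j)$, by (\ref{lip}). On its complement we use the continuity of $D^2W$. Letting $j\to\infty$ and then $\eta\to0$, we obtain
$$\int_{B_{1/2}}D^2W(F_\infty)\big(\nabla h+\tfrac12\nabla\varphi\big)\cdot\nabla\varphi\,dy\geq0 .$$
Since $\varphi$ can be multiplied by any real number, $\dv(D^2W(F_\infty)\nabla h)=0$ in $B_{1/2}$. By (\ref{QC}) this system is strongly elliptic, so that $|\nabla h(0)|+\sup_{B_{1/4}}|D^2h|\leq C_M$.

Put $F_j':=F_j+t_j\nabla h(0)$ and $z_j(y):=t_j\big(h_j(y)-h(0)-\nabla h(0)y\big)$. If $p>2$, the sequence $t_j^{-2/p}z_j$ is bounded in $W^{1,p}$ and tends to zero in $L^2$, hence in $L^p$. Consequently, for every $p\geq2$,
\begin{equation}\label{zj}
\limsup_{j\to\infty}\,t_j^{-2}\int_{B_{2\tau}}\Phi(z_j/\tau)\,dy\leq C_M\tau^{n+2}.
\end{equation}

\textit{Fourth step: Caccioppoli inequality and conclusion.} Let $\tau\leq R<R'\leq2\tau$, let $\chi$ be a cut-off function between $B_R$ and $B_{R'}$, and set
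$$I:=\int_{B_{R'}\setminus B_R}\Big(\Phi(\nabla z_j)+\Phi\Big(\frac{z_j}{R'-R}\Big)\Big)\,dy .$$
We have $|G(F_j',\cdot)|\leq C_M\Phi$ and $F_j'+\nabla z_j=F_j+\nabla v_j$. Using (\ref{QC}), and then (\ref{almost}) with $\varphi=-\chi z_j$, we get
\begin{align*}
\gamma\int_{B_R}\Phi(\nabla z_j)&\leq\int_{B_{R'}}G(F_j',\nabla(\chi z_j))\leq\int_{B_{R'}}G(F_j',\nabla z_j)+C_MI\\
&\leq\int_{B_{R'}}G\big(F_j',\nabla((1-\chi)z_j)\big)+C_MI+o(t_j^2)\leq C_MI+o(t_j^2).
\end{align*}
The error is independent of $R$ and $R'$. Filling the hole and iterating \cite[Lemma 6.1]{Giu}, we obtain
$$\int_{B_\tau}\Phi(\nabla z_j)\,dy\leq C_M\int_{B_{2\tau}}\Phi(z_j/\tau)\,dy+o(t_j^2).$$
Together with (\ref{close}) and (\ref{zj}), this gives $X(x_j,\tau r_j,F_j')\leq C_M\tau^2t_j^2$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{partial}]
The restriction of $\Hn$ to $S_u$ is a finite measure, singular with respect to the Lebesgue measure. Hence $X(x_0,r,\nabla u(x_0))\to0$ as $r\to0$ for a.e.\ $x_0\in\Omega$.

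Fix such a point, set $M:=|\nabla u(x_0)|+1$, and choose $\tau$ with $C_M\tau\leq1$. For small $r$ the excess $X(x,r,\nabla u(x_0))$ is as small as we wish, uniformly for $x\in B_r(x_0)$. We can then iterate Lemma \ref{decay}: the excess decreases by the factor $\tau$ at each step, so the matrices remain bounded by $M$. This gives
$$\inf_FX(x,\varrho,F)\leq C\varrho\quad\hbox{for } x\in B_r(x_0),\ \varrho\leq r .$$
In particular, $S_u$ has $(n-1)$-dimensional density zero at every point of $B_r(x_0)$. Thus $\Hn(S_u\cap B_r(x_0))=0$, and $u$ is a Sobolev map in this ball. By Campanato's criterion it is locally of class $C^{1,1/2}$ there, and the equilibrium equation follows from minimality. We take as $\Omega_0$ the union of these balls.
\end{proof}

\section{Appendix}
\noindent
The energy of linearized elasticity does not satisfy (\ref{growth}), since it controls only the symmetric gradient $e(u)$. It is quadratic, however, and this permits a direct proof.

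Let $N=n$, $D\neq\emptyset$ and $\psi\in H^1(\Omega;\R^n)$. Let $\mathbb C(x)$ be a bounded measurable elasticity tensor, symmetric and uniformly positive definite on symmetric matrices. For $u$ in the space $GSBD^2(\Omega)$ of \cite{DM} we define $K(u)$ as before, and we set
$$E(u):=\int_\Omega\mathbb Ce(u)\cdot e(u)\,dx.$$
Let $u_0$ be the minimizer of $E$ in $\psi+W^{1,2}_D$, and put
$$\vartheta(r):=\sup_{x\in\R^n,\,\varrho\leq r}\varrho^{1-n}\int_{\Omega_\varrho(x)}|e(u_0)|^2\,dy,\qquad\Theta:=\lim_{r\to0}\vartheta(r).$$

We use two known results.
\begin{itemize}
\item By \cite[Theorem 1.2]{CCS}, for every $w\in GSBD^2(\Omega)$ there are a set $\omega\subset\Omega$ and $v'\in H^1(\Omega;\R^n)$ such that $v'=w$ in $\Omega\setminus\omega$, $\Hn(\partial^*\omega)\leq C\Hn(S_w)$ and $\|e(v')\|_{L^2}\leq C\|e(w)\|_{L^2}$.
\item By the boxing inequality \cite[4.5.4]{Fed}, a bounded set $\omega$ of finite perimeter is covered, up to a null set, by balls whose radii satisfy $\sum_ir_i^{n-1}\leq C\Hn(\partial^*\omega)$.
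\end{itemize}

\begin{thm}\label{lin}
There are $s_0,C>0$ with the following property. If $u\in GSBD^2(\Omega)$ and $s:=\Hn(K(u))\leq s_0$, then
$$E(u_0)-E(u)\leq C\int_{\Omega\cap A}|e(u_0)|^2\,dx,$$
where $A$ is a union of balls with $\sum_ir_i^{n-1}\leq Cs$. In particular, for $s>0$,
$$E(u_0)-E(u)\leq C\,\vartheta\big(Cs^{\frac1{n-1}}\big)\,s.$$
\end{thm}

\begin{proof}
Let $w:=u-u_0$, and let $\omega$ and $v'$ be as above. The traces of $v'$ and $w$ agree $\Hn$-a.e.\ on $\partial\Omega\setminus\partial^*\omega$, so that $\Hn(K_0(v'))\leq Cs$.

For small $s_0$ the map $v'$ vanishes on a set $D'\subset D$ with $\Hn(D')\geq\frac12\Hn(D)$. The zero set of a nontrivial infinitesimal rigid motion is $\Hn$-negligible. Hence, by compactness, the $L^2(D')$ norm controls rigid motions uniformly with respect to $D'$. Korn's inequality then gives $\|v'\|_{H^1}\leq C\|e(w)\|_{L^2}$.

We apply Lemma \ref{ext} to $v'$ with $\rho=r_\Omega$, $\mu=C\|v'\|_{L^2}$ and $Z=\Ob\setminus O'$, where $O'$ is the union of the balls which are cracked for $v'$. We obtain $v\in W_D^{1,2}$ such that $v=w$ outside $\omega\cup O'$ and $\|\nabla v\|_{L^2}\leq C\|e(w)\|_{L^2}$. By (\ref{cover}) and the boxing inequality, $\omega\cup O'$ is covered, up to a null set, by a set $A$ as in the statement.

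Since $\int_\Omega\mathbb Ce(u_0)\cdot e(v)\,dx=0$, we have
$$E(u_0)-E(u)=-2\int_{\Omega\cap A}\mathbb Ce(u_0)\cdot e(w-v)\,dx-E(w)\leq C\|e(u_0)\|_{L^2(\Omega\cap A)}E(w)^{1/2}-E(w).$$
The claim follows from Young's inequality.
\end{proof}

Consider now the increasing load $t\psi$, $t\geq0$, and assume that $E(u_0)>0$. For a Borel set $\Gamma\subset\Omega\cup D$ let
$$\mathcal E(\Gamma):=\inf\{E(u):u\in GSBD^2(\Omega),\ \Hn(K(u)\setminus\Gamma)=0\},\qquad\mathcal R(\Gamma):=E(u_0)-\mathcal E(\Gamma)\geq0.$$
Following \cite{FM,CGP}, a \emph{quasistatic evolution} is an increasing family $\Gamma(t)$ with two properties. First, $\Gamma(t)$ minimizes $t^2\mathcal E(\Gamma)+\kappa\Hn(\Gamma)$ among the sets which contain it. Second,
\begin{equation}\label{bal}
t^2\mathcal E(\Gamma(t))+\kappa\Hn(\Gamma(t))=\int_0^t2\tau\,\mathcal E(\Gamma(\tau))\,d\tau .
\end{equation}
We do not discuss existence here; the next statement applies to every such family.

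\begin{thm}[Crack initiation]
Let $t_i:=\inf\{t:\Hn(\Gamma(t))>0\}$. Then $t_i<+\infty$, and $t_i>0$ if and only if $\Theta<+\infty$. Moreover:
\begin{itemize}
\item[(i)] if $\Theta=0$ the initiation is brutal, that is, $\lim_{t\downarrow t_i}\Hn(\Gamma(t))>0$;
\item[(ii)] if $\Theta=+\infty$ it is progressive, with $\Hn(\Gamma(t))=o(t^2)$ as $t\to0$.
\end{itemize}
\end{thm}

\begin{proof}
Let $G^*$ be the supremum of $\mathcal R(\Gamma)/\Hn(\Gamma)$ over the sets of positive finite measure. The choice $\Gamma=D$ shows that $G^*>0$. Cutting out a ball, as in Theorem \ref{three}, gives $\Theta\leq CG^*$. Conversely, if $\Theta<+\infty$ then $G^*<+\infty$, by Theorem \ref{lin} and the bound $\mathcal R\leq E(u_0)$.

Since $\mathcal E\leq E(u_0)$, (\ref{bal}) implies
\begin{equation}\label{rel}
\kappa\,\Hn(\Gamma(t))\leq t^2\,\mathcal R(\Gamma(t)).
\end{equation}
So $\Gamma(t)$ is negligible when $t^2G^*<\kappa$. By minimality it is not negligible when $t^2G^*>\kappa$. Hence $t_i=(\kappa/G^*)^{1/2}$, and the first assertion follows.

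If $\Theta=0$, Theorem \ref{lin} gives $\mathcal R(\Gamma)=o(\Hn(\Gamma))$ as $\Hn(\Gamma)\to0$. Then (\ref{rel}) keeps $\Hn(\Gamma(t))$ away from zero for $t_i<t\leq t_i+1$, which is (i).

In every case Theorem \ref{lin} shows that $\mathcal R(\Gamma)\to0$ as $\Hn(\Gamma)\to0$, because $|A|\to0$. By (\ref{rel}) we have $\Hn(\Gamma(t))\to0$ as $t\to0$, and a second use of (\ref{rel}) gives (ii).
\end{proof}

\end{document}
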